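# The inverse problem for universal deformation rings of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a finite field of characteristic $p$. We prove that a complete Noetherian local ring $R$ with residue field $k$ is the universal deformation ring of a representation of a finite group if and only if $R$ is algebraizable and $R[1/p]$ is a finite product of finite abelian extensions of $\mathbb Q_p$. The representation can always be chosen with stable endomorphism ring $k$.

## 1. Introduction

Put $W=W(k)$ and $K=W[1/p]$. Let $\hat{\mathcal C}$ be the category of complete Noetherian local commutative $W$-algebras with residue field $k$. A $kG$-module $V$ has *universal deformation ring* $R$ if $R$ represents Mazur's functor $\mathrm{Def}_V$ of strict equivalence classes of lifts of $V$. Following Dorobisz [D2], let $\mathfrak U$ be the class of rings that arise in this way with $G$ **finite**, and let $\mathfrak Q$ be the class of their nonzero quotients.

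### Previous results

Bleher, Chinburg and de Smit [BCdS] asked which rings are universal deformation rings, and showed that $W[[t]]/(p^nt,t^2)\in\mathfrak U$. Dorobisz [D1] and Eardley and Manoharmayum [EM] showed that every $R\in\hat{\mathcal C}$ occurs for a profinite group, namely $\mathrm{SL}_n(R)$. In particular, all finite rings in $\hat{\mathcal C}$ lie in $\mathfrak U$. For finite groups the best general result is a necessary condition.

**Theorem (Dorobisz [D2]).** *If $R\in\mathfrak U$, then $R[1/p]$ is a finite étale $K$-algebra.*

Dorobisz posed the problem of determining $\mathfrak U$. He asked whether $\mathfrak U=\mathfrak Q$, and whether every reduced ring in $\hat{\mathcal C}$ that is finite and flat over $W$ lies in $\mathfrak Q$. As test cases he proposed
$$W[\sqrt[r]{p}],\qquad W[[X]]/(X^2-p^rX),\qquad W[[X]]/(p^rX).$$
He recorded that $\mathbb Z_5[\sqrt5]$ and $\mathbb Z_3[[X]]/(3X)$ lie in $\mathfrak U$, and that $\mathbb Z_p[[X]]/(pX)\in\mathfrak Q$ for odd $p$; see also [Bl]. Lara [L] later proved that $W[[X]]/(X^2-pX)\in\mathfrak Q$ when $[k:\mathbb F_p]$ is even.

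### New results

We solve the problem for every finite field $k$.

**Theorem A.** *For $R\in\hat{\mathcal C}$ the following are equivalent.*

1. *$R\in\mathfrak U$.*
2. *$R$ is the universal deformation ring of a module $V$ for a finite group $G$ with stable endomorphism ring $\underline{\mathrm{End}}_{kG}(V)=k$.*
3. *$R$ satisfies both of the following conditions.*
   - **(Alg)** *$R\cong W[[x_1,\dots,x_r]]/(f_1,\dots,f_s)$ for some polynomials $f_j$.*
   - **(Ab)** *$R[1/p]$ is a finite, possibly empty, product of finite abelian extensions of $\mathbb Q_p$.*

**Corollary B.**

1. *$R\in\mathfrak Q$ if and only if $R$ satisfies (Ab).*
2. *$\mathfrak U\ne\mathfrak Q$.*
3. *The rings $W[[X]]/(X^2-p^rX)$ and $W[[X]]/(p^rX)$ lie in $\mathfrak U$ for all $r\ge1$.*
4. *The ring $W[\sqrt[r]p]$ lies in $\mathfrak U$ if $r\mid p-1$ or $r=p=2$. Otherwise it does not even lie in $\mathfrak Q$.*

We do not claim that $V$ can be chosen with ordinary endomorphism ring $k$.

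### Method

Bleher and Vélez-Marulanda [BV], extending [BC], transport deformation problems from finite groups to finite-dimensional algebras. Their key point is that maps through projective modules always lift. As a result, only stable endomorphisms matter, and deformation rings survive taking syzygies as well as Morita equivalence.

We run this in the opposite direction. We realize $R$ by a module over an algebra, replace that module by a two-term complex for a finite group, and take a syzygy.

Call a finite group $G$ *2-acyclic* if $H^1(G,\mathbb F_p)=H^2(G,\mathbb F_p)=0$. The main step is the following.

**Theorem C.** *Let $\Lambda$ be a module-finite $W$-algebra. Suppose there is a $W$-algebra map $WG\to\Lambda$ with finite cokernel, where $G$ is a finite 2-acyclic group. Let $V$ be a finite-dimensional $\Lambda/p\Lambda$-module with $\mathrm{End}_\Lambda(V)=k$. Then the deformation functor of the $\Lambda$-module $V$ is isomorphic to $\mathrm{Def}_{V'}$ for some module $V'$ of a finite group with $\underline{\mathrm{End}}(V')=k$.*

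Three other ideas are borrowed. Extensions by abelian $p$-groups were used for the inverse problem in [BCdS]. Section 5 is a low-degree form of semiorthogonal gluing, as in [KL]. Encoding a ring by a Beilinson-type algebra, as in §7.1, is a standard device; compare [NRS].

## 2. The conditions are necessary

Let $R$ represent $\mathrm{Def}_V$ for a finite group $G$.

**Proof of (Alg).** The framed deformation ring $R^\square$ is a quotient of $W[[t_1,\dots,t_N]]$ by polynomials, the $t_i$ being shifted matrix entries. Forgetting the framing is formally smooth, so $R^\square\cong R[[y_1,\dots,y_s]]$. After renumbering, $t_1,\dots,t_s$ form a regular system of parameters of $R^\square/\mathfrak m_RR^\square$. Hence $R^\square=R[[t_1,\dots,t_s]]$, and $R\cong R^\square/(t_1,\dots,t_s)$.

**Proof of (Ab).** Let $M$ be the universal lift. We first show that every $u\in\mathrm{End}_{kG}(V)$ lifts to $M$.

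Glue two copies of $M[\epsilon]$ over $R[\epsilon]\times_{k[\epsilon]}R[\epsilon]$, once along the identity and once along $1+\epsilon u$. The two lifts have the same projections to both factors, so they are isomorphic by representability. Such an isomorphism is a pair $f_1,f_2$ of automorphisms of $M[\epsilon]$ with $f_2f_1^{-1}$ reducing to $1+\epsilon u$. The $\epsilon$-coefficient of $f_2f_1^{-1}$ lifts $u$.

By Dorobisz's theorem, $R[1/p]$ is finite étale and $R$ modulo its $p$-power torsion is finite over $W$. Let $x,y:R\to\bar K$ be $W$-algebra maps. They land in the valuation ring $O$ of a finite extension of $K$, with residue field $k'$. Suppose that the $OG$-lattices $M_x$ and $M_y$ have the same character. Then
$$\operatorname{rank}\mathrm{Hom}_{OG}(M_x,M_y)=\operatorname{rank}\mathrm{End}_{OG}(M_x)\ge\dim_k\mathrm{End}_{kG}(V).$$
So the injection $k'\otimes_O\mathrm{Hom}_{OG}(M_x,M_y)\to k'\otimes_k\mathrm{End}_{kG}(V)$ is bijective. A lift of the identity is a strict equivalence over the preimage of $k$ in $O$, which is a ring in $\hat{\mathcal C}$. Universality gives $x=y$. (For $\mathrm{End}(V)=k$, compare [D2, §4].)

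Every $\sigma\in\mathrm{Gal}(\bar K/K(\zeta_{|G|}))$ fixes all characters of $G$, so $\sigma x=x$. Thus every factor of $R[1/p]$ embeds in $K(\zeta_{|G|})$, which is abelian over $\mathbb Q_p$. ∎

This proves (1)⇒(3) in Theorem A, and (2)⇒(1) is trivial. Sections 3–7 prove (3)⇒(2).

## 3. From complexes to modules

Deformation functors are continuous [M, §20], so it suffices to use Artinian test rings $B\in\hat{\mathcal C}$. Modules are finitely generated. Hom between complexes is taken in the derived category, over $W$ when the source is a complex of $WG$-modules. A bar denotes derived reduction to $k$.

For an object $\bar Z$ over $k$, let $\mathsf D(\bar Z)$ be its *weak deformation functor*. It sends $B$ to the set of isomorphism classes of objects over $B$ whose reduction is isomorphic to $\bar Z$. Lifts of modules are required to be $B$-free. For a module with endomorphism ring $k$, this is the usual deformation functor.

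A *family* over $B$ is an object of $D^b(BG)$ represented by a complex $X^0\to X^1$ of $BG$-modules that are free over $B$. Equivalently, its reduction has cohomology only in degrees $0$ and $1$. A family $\bar X$ over $k$ is a *brick* if
$$\mathrm{End}(\bar X)=k,\qquad \mathrm{Hom}(\bar X,\bar X[-1])=0.$$

Let $X$ be a family and $C$ a bounded complex of $WG$- or $BG$-modules. Resolving $C$ shows that $\mathrm{RHom}(C,X)$ has a *minimal model* $I$. This is a bounded below complex of finite free $B$-modules whose differentials vanish modulo $\mathfrak m_B$, with $k\otimes I^i=\mathrm{Hom}(C,\bar X[i])$. Consequently:

- if $\mathrm{Hom}(C,\bar X[i])=0$, then $\mathrm{Hom}(C,X[i])=0$;
- $\mathrm{Hom}(C,X[i])\to\mathrm{Hom}(C,\bar X[i])$ is onto if and only if $I^i\to I^{i+1}$ is zero.

**Proposition 3.1.** *If $\bar X$ is a brick, then $\mathsf D(\bar X)\cong\mathrm{Def}_V$ for some module $V$ of a finite group with $\underline{\mathrm{End}}(V)=k$.*

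*Proof.* Pull back along a projective cover of the degree-one term to write $\bar X=[V\xrightarrow{d}Q]$ with $Q$ projective. Let $\pi:P\to V$ be a projective cover. We have
$$\mathrm{Hom}(H^1\bar X,H^0\bar X)=\mathrm{Hom}(\bar X,\bar X[-1])=0.$$
So the map $\mathrm{Hom}(Q,V)\to\mathrm{Hom}(P,V)\oplus\mathrm{End}(Q)$ given by $h\mapsto(hd\pi,dh)$ is injective. Since $kG$ is symmetric, $\mathrm{Hom}(P',N)^*\cong\mathrm{Hom}(N,P')$ naturally for $P'$ projective. Dualizing gives
$$\mathrm{Hom}(V,Q)=d\pi\,\mathrm{Hom}(V,P)+\mathrm{End}(Q)\,d.\tag{3.1}$$

Given $u\in\mathrm{End}(V)$, write $du=d\pi a+bd$. Then $(u-\pi a,b)$ is a chain endomorphism of $\bar X$, hence a scalar in $D^b(kG)$. The stable category is the quotient of $D^b(kG)$ by the perfect complexes [R], and $\bar X\cong V$ there. So $u$ is a scalar plus a map through a projective.

Now we use the argument of [BV, Theorem 2.6]. Let $M$ be a lift of $V$ over $B$. A map from $V$ to a projective $P'$ lifts to a map from $M$ to the projective lift $P'_B$, because $\mathrm{Ext}^1_{BG}(M,P')=\mathrm{Ext}^1_{kG}(V,P')=0$. Hence every endomorphism of $V$ lifts to $M$, and $\mathrm{Def}_V=\mathsf D(V)$.

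Let $X$ be a family lifting $\bar X$. There is a map $Q_B[-1]\to X$ that is onto on $H^1$. By the theory of projective covers, it is unique up to $\mathrm{Aut}(Q_B)$. Its cone $M$ reduces to $V$, and $X\cong[M\to Q_B]$. This defines a natural map $\mathsf D(\bar X)\to\mathsf D(V)$. It is onto because $d$ lifts.

Since automorphisms of $V$ and $Q$ lift, injectivity reduces to showing that two lifts $d_1,d_2:M\to Q_B$ of $d$ give isomorphic complexes. Suppose $d_1\equiv d_2$ modulo $\mathfrak m_B^j$. By (3.1), their difference modulo $\mathfrak m_B^{j+1}$ is $\sum e_i(d\pi a_i+b_id)$ with $e_i\in\mathfrak m_B^j$. Lifting the $\pi a_i$ and $b_i$ gives automorphisms of $M$ and $Q_B$ that remove this difference. Induction on $j$ proves injectivity.

If $V$ is not projective, we are done. If it is, then $\mathsf D(V)$ is represented by $W$, and we use instead the trivial module of the perfect group $\mathrm{SL}_3(\mathbb F_p)$. ∎

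## 4. Group extensions with prescribed homology

**Lemma 4.1.** *There are a finite group $E$ and a $\mathbb Z_pE$-lattice $T_0$, with reduction $S$, such that in degrees $n=0,1,2$:*

*(a) both $H^n(E,\mathbb F_p)$ and $H^n(E,\mathrm{End}\,S)$ equal $\mathbb F_p,0,0$;*

*(b) $H^n(E,-)$ vanishes on the six modules*
$$S^*,\quad S,\quad S^{\otimes2},\quad S^{\otimes3},\quad S^{\otimes2}\otimes S^*,\quad S^{\otimes3}\otimes S^*.$$

*Proof.* By the Künneth formula, (a) is preserved by products of groups with outer tensor products of lattices. Moreover, if three factors have $H^0=0$, the product has no cohomology in degrees $\le2$. So it suffices to find, for each of the six modules, a pair $(E,T_0)$ satisfying (a) for which that module has no invariants.

*Case $p\ge5$.* Take $\mu_{p-1}$ acting on $\mathbb Z_p$.

*Case $p=3$.* Take $E=\mathrm{GL}_2(\mathbb F_3)$ and its natural module $S$. This lifts by the classical two-dimensional representation over $\mathbb Q(\sqrt{-2})\subset\mathbb Q_3$. A Sylow 3-subgroup has order 3 and is inverted by its normalizer. Also $\mathrm{End}\,S=\mathbb F_3\oplus\mathfrak{sl}_2$, with $\mathfrak{sl}_2$ simple and projective. This gives (a).

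The element $-1$ disposes of the modules with an odd number of factors. The module $S^{\otimes2}=\det\oplus\mathrm{Sym}^2S$ has no invariants. Finally $\mathrm{Hom}_E(\mathrm{End}\,S,S^{\otimes2})=0$, because $\mathrm{diag}(-1,1)$ has different eigenvalue multiplicities on $\mathfrak{sl}_2$ and $\mathrm{Sym}^2S$.

*Case $p=2$.* Let $E=\mathrm{SL}_2(\mathbb F_7)$ act on $S=\mathbb F_2^3$ through $\mathrm{PSL}_2(\mathbb F_7)=\mathrm{GL}_3(\mathbb F_2)$. This lifts by Klein's representation over $\mathbb Q(\sqrt{-7})\subset\mathbb Q_2$. The group $E$ is perfect with trivial Schur multiplier. We have $\mathrm{End}\,S=\mathbb F_2\oplus\mathrm{St}$, where $\mathrm{St}$ is the simple projective $\mathrm{GL}_3(\mathbb F_2)$-module of dimension 8. Hochschild–Serre gives $H^*(E,\mathrm{St})=0$, so (a) holds.

None of $S$, $S^*$, $S^{\otimes2}$ has invariants or a composition factor $\mathrm{St}$. This handles all six modules except $S^{\otimes3}$. For that one, use the odd-order group $\mu_{31}\rtimes C_5$ acting on $W(\mathbb F_{32})$. There are no invariants, because no sum of three powers of 2 is divisible by 31. ∎

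Given a surjection $G'\to G$ with kernel $D$, we regard $G$-modules as $G'$-modules. We write $T_{hD}=W\otimes^L_{WD}T$ for derived coinvariants.

**Proposition 4.2.** *Let $G$ be 2-acyclic, and let $U\in D^b(WG)$ have finite cohomology concentrated in degrees $-1,0$. There are a surjection of finite groups $G'\to G$ with kernel $D$, and a $WG'$-lattice $T$, such that:*

- **(T1)** *$D$ and $G'$ are 2-acyclic, and $H^n(D,\bar T)=0$ for $n\le2$;*
- **(T2)** *$\mathrm{Ext}^n_{kG'}(\bar T,\bar T)=k,0,0$ for $n=0,1,2$;*
- **(T3)** *$\tau^{\ge-2}(T_{hD})\cong U[1]$.*

*Proof.* **First suppose $U$ is a finite module in degree $0$.** Put $E'=E\times k^\times$ and $T=W\otimes T_0$, with $k^\times$ acting by Teichmüller scalars. Set
$$A=U\otimes_WT^\vee,\qquad D=A\rtimes E',\qquad G'=A\rtimes(E'\times G),$$
where $A$ and $G$ act trivially on $T$.

Let $N$ be one of $k$, $\bar T$, $\mathrm{End}_k\bar T$. As $E$-modules, $H^1(A,N)$ and $\mathrm{Ext}^1_{\mathbb Z}(A,N)$ are sums of copies of $S\otimes N$. The quotient $H^2(A,N)/\mathrm{Ext}^1_{\mathbb Z}(A,N)=\mathrm{Hom}(\wedge^2A,N)$ embeds in a sum of copies of $S^{\otimes2}\otimes N$. By Lemma 4.1(b) and Hochschild–Serre,
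$$H^n(D,N)=H^n(E',N)\qquad(n\le2).$$
Lemma 4.1 and the 2-acyclicity of $G$ now give (T1) and (T2).

For (T3), use the spectral sequence $H_i(E',H_j(A,\mathbb Z)\otimes T)\Rightarrow H_{i+j}(D,T)$.

- For $j=0$ and $i\le2$ the terms vanish, by (b) for $S^*$ and Nakayama's lemma.
- For $j=1$, the $k^\times$-coinvariants of $A\otimes_{\mathbb Z_p}T$ are $A\otimes_WT=U\otimes_{\mathbb Z_p}\mathrm{End}\,T_0$. By (a), the trace gives $H_0(E,\mathrm{End}\,T_0)\cong\mathbb Z_p$, and $H_1(E,\mathrm{End}\,T_0)=0$. So the terms for $i=0,1$ are $U$ and $0$.
- For $(i,j)=(0,2)$ the term is a quotient of $(A\otimes A\otimes T)_E$. This vanishes by (b) for $S^{\otimes2}\otimes S^*$.

Thus $H_n(D,T)=0,U,0$ for $n=0,1,2$, as $WG$-modules. This is (T3).

**In general**, write $U=[N_0\to N_1]$ with $N_0,N_1$ finite. To do so, take any two-term representative and factor out a torsion-free submodule of finite index in its first term, together with its image.

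Apply the first case to $N_0$, obtaining $G_a,D_a,T_a$. Let $P\to T_a$ be a projective cover. Since $(T_a)_{D_a}=0$, also $P_{D_a}=0$. Choose a power $q$ of $p$ killing $N_0$, and let $Z=\ker(P\to T_a/qT_a)$. Then
$$Z_{D_a}=H_1(D_a,T_a/qT_a)=N_0.$$
The map $Z\to N_0\to N_1$ and the inclusion $Z\subset P$ define an injection $Z\to N_1\oplus P$. Its cokernel $\tilde U$ is finite. Since $H_1(D_a,N_1\oplus P)=0$, we get
$$\tau^{\ge-1}(\tilde U_{hD_a})\cong[N_0\to N_1]=U.$$
Apply the first case to $(G_a,\tilde U)$. The composite $G'\to G_a\to G$ satisfies (T1)–(T3), by Hochschild–Serre and transitivity of derived coinvariants. ∎

## 5. Gluing

Keep the notation of Proposition 4.2. A *triple* $(X,F,\varphi)$ over $B$ consists of a family $X$ for $G$, a complex $F=[F^0\to F^1]$ of finite free $B$-modules, and a morphism
$$\varphi:F\to\mathrm{RHom}_G(U,X)$$
in $D(B)$. An isomorphism of triples is a compatible pair of isomorphisms in the derived categories.

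By (T3), for any $G$-complex $X$ in degrees $\ge0$ there is a natural map $\mathrm{RHom}_G(U,X)\to\mathrm{RHom}_{G'}(T,X)[1]$ that is an isomorphism on cohomology in degrees $\le1$. So giving $\varphi$ is the same as giving a morphism $T\otimes F\to X[1]$. Complete this to a triangle
$$X\to X^\sharp\to T\otimes F\to X[1].\tag{5.1}$$
Then $X^\sharp$ is a family for $G'$, and its isomorphism class commutes with base change.

By (T1), both $R\Gamma(D,T\otimes F)$ and the cone of $X\to R\Gamma(D,X)$ lie in degrees $\ge3$. Hence, for a $G$-complex $N$ in degrees $\le1$ and for $i\le1$,
$$\mathrm{Hom}_{G'}(N,T\otimes F[i])=0,\qquad \mathrm{Hom}_G(N,X[i])=\mathrm{Hom}_{G'}(N,X[i])=\mathrm{Hom}_{G'}(N,X^\sharp[i]).\tag{5.2}$$
By (T2),
$$\text{the cone of }F\to\mathrm{RHom}_{G'}(T,T\otimes F)\text{ lies in degrees}\ge3.\tag{5.3}$$

**Proposition 5.1.** *Let $(\bar X,\bar F,\bar\varphi)$ be a triple over $k$ with $\bar X\neq0$.*

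*(a) The construction (5.1) gives an isomorphism $\mathsf D(\bar X,\bar F,\bar\varphi)\cong\mathsf D(\bar X^\sharp)$.*

*(b) If $H^0\bar\varphi$ is bijective and $H^1\bar\varphi$ is injective, then $\mathrm{Hom}(T,\bar X^\sharp[i])=0$ for $i\le1$.*

*(c) Assume in addition that $\mathrm{Hom}(\bar X,\bar X[-1])=0$, and that the only endomorphisms of $\bar X$ preserving the image of $H^1\bar\varphi$ are scalars. Then $\bar X^\sharp$ is a brick.*

*Proof.* (a) By the vanishing in (5.2), an isomorphism $X_1^\sharp\cong X_2^\sharp$ extends uniquely to an isomorphism of the triangles (5.1). By (5.2) and (5.3), its outer components come from $D(BG)$ and $D(B)$. So the triples are isomorphic. This proves injectivity.

For surjectivity, let $Y$ be a family lifting $\bar X^\sharp$. By (5.2) and (T2), the map $\bar F^\vee\to\mathrm{RHom}(\bar X^\sharp,\bar T)$ is an isomorphism on cohomology in degrees $\le1$. Thus the minimal model $I$ of $\mathrm{RHom}_{BG'}(Y,T\otimes B)$ has $I^1=0$, and $I^i=0$ for $i<-1$.

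Let $F$ be the dual of the subcomplex $[I^{-1}\to I^0]$. The inclusion $F^\vee\to I$ gives a morphism $Y\to T\otimes F$ that reduces to the given morphism $\bar X^\sharp\to\bar T\otimes\bar F$, up to isomorphism. Its fibre $X$ is therefore a family for $G'$ lifting $\bar X$.

The group $D$ acts trivially on the composition factors of $H^*(X)$, so it acts on $H^*(X)$ through a $p$-group. Since $H^1(D,\mathbb F_p)=0$, it acts trivially. By 2-acyclicity, $\tau^{\le1}R\Gamma(D,X)\to X$ is a quasi-isomorphism. So $X$ comes from a family for $G$, and $Y$ comes from a triple. By injectivity over $k$, this triple has the right reduction.

(b) Apply $\mathrm{Hom}(T,-)$ to (5.1). We have $\mathrm{Hom}(T,\bar X[i])=0$ for $i\le0$. By (5.3), the first two connecting maps are $H^0\bar\varphi$ and $H^1\bar\varphi$. The claim follows.

(c) By (b), $\mathrm{Hom}(\bar T\otimes\bar F,\bar X^\sharp[i])=0$ for $i\le0$. With (5.2), this gives injections
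$$\mathrm{Hom}(\bar X^\sharp,\bar X^\sharp[i])\hookrightarrow\mathrm{Hom}(\bar X,\bar X[i])\qquad(i\le0).$$
An endomorphism of $\bar X$ that comes from $\bar X^\sharp$ preserves the kernel of $\mathrm{Hom}(T,\bar X[2])\to\mathrm{Hom}(T,\bar X^\sharp[2])$. That kernel is the image of $H^1\bar\varphi$, so the endomorphism is a scalar. ∎

## 6. Proof of Theorem C

Write $KG=\Lambda[1/p]\times A'$, and let $\Lambda'$ be the image of $WG$ in $A'$. Replacing $\Lambda$ by $\Lambda\times\Lambda'$ does not change the lifts of $V$. So we may assume that $WG$ is a subring of finite index in $\Lambda$.

We glue twice. The first gluing adds operators indexed by $\Lambda$. The second forces them to multiply correctly.

### Step 1: adding the operators

A *premodule* over $B$ is a $B$-free $BG$-module $M$ together with a $B$-linear section $s$ of
$$\mathrm{Hom}_G(\Lambda,M)\to M,\qquad\alpha\mapsto\alpha(1).$$
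Write $\lambda*m=s(m)(\lambda)$. Then $a*m=am$ for $a\in WG$. The section is determined by its image
$$\Phi(M)=\{\alpha:\alpha(\lambda)=\lambda*\alpha(1)\text{ for all }\lambda\}.$$
The $B$-free $B\otimes\Lambda$-modules are exactly the premodules that are *associative*, meaning that $(\lambda\mu)*m=\lambda*(\mu*m)$ always holds. Let $\mathsf P$ be the weak deformation functor of $V$ as a premodule.

Choose a power $q>1$ of $p$ with $(q/p)\Lambda\subset WG$. Let $U_1=[\Lambda\xrightarrow{q}WG]$, in degrees $-1,0$. For any $WG$-module $M$,
$$\tau^{\le1}\mathrm{RHom}_G(U_1,M)=[M\xrightarrow{\partial}\mathrm{Hom}_G(\Lambda,M)],\qquad\partial(m)(\lambda)=(q\lambda)m.$$
If $pM=0$, then $\partial=0$. For a premodule we have $\partial=qs$. So a premodule defines a triple, with $F=[M\xrightarrow{q}M]$ and $\varphi=(\mathrm{id},s)$.

This identifies $\mathsf P$ with the weak deformation functor of the triple attached to $V$. Indeed, take a lift $(M,F,\varphi)$ of that triple, with $F$ minimal and $\varphi$ a chain map. Then $M$ is a $B$-free module. Both $\varphi^0$ and $f\mapsto\varphi^1(f)(1)$ are isomorphisms onto $M$, by Nakayama's lemma. Under these identifications, $\varphi^1$ is a section $s$, and the chain map condition forces the differential of $F$ to be $q$. A homotopy $h$ replaces $s$ by $s+\partial h=s(1+qh)$, which has the same image. So the triple determines the premodule.

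For the triple attached to $V$, the map $H^0\bar\varphi$ is bijective, and $H^1\bar\varphi$ is injective with image $\Phi(V)$. A $G$-endomorphism of $V$ preserving $\Phi(V)$ is $\Lambda$-linear, hence a scalar. Propositions 4.2 and 5.1 now give a 2-acyclic group $G_1$, a lattice $T$, and a brick $\bar Y=V^\sharp$ with
$$\mathsf P\cong\mathsf D(\bar Y),\qquad M\mapsto Y=M^\sharp.$$

For every such lift $Y$, Proposition 5.1(b) gives
$$\mathrm{Hom}(T,Y[i])=0\qquad(i\le1).\tag{6.1}$$
Also $\mathrm{Hom}(T,M[2])=\mathrm{Hom}_G(\Lambda,M)/\partial M$, and (5.1) and (5.3) give
$$\ker\big(\mathrm{Hom}(T,M[2])\to\mathrm{Hom}(T,Y[2])\big)=\Phi(M)/\partial M.\tag{6.2}$$

### Step 2: detecting associativity

Let $\lambda_1,\dots,\lambda_n$ generate $\Lambda$ as a $W$-module, and let $r_j\in\mathrm{Hom}_G(\Lambda,\Lambda)$ be right multiplication by $\lambda_j$. Put $F_0=[W^n\xrightarrow{q}W^n]$, in degrees $0,1$. Send the $j$-th basis vector to $\lambda_j$ in degree $0$ and to $r_j$ in degree $1$. This is a chain map $F_0\to[\Lambda\xrightarrow{\partial}\mathrm{Hom}_G(\Lambda,\Lambda)]$. As in (5.1), it defines a triangle in $D^b(WG_1)$:
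$$\Lambda\to C\to T\otimes F_0\to\Lambda[1].$$

Let $Y=M^\sharp$ be as in Step 1. By (6.1), $\mathrm{Hom}(T\otimes F_0,Y)=0$, and restriction to the degree-one term of $F_0$ embeds $\mathrm{Hom}(T\otimes F_0,Y[1])$ in $\mathrm{Hom}(T,Y[2])^n$. By (5.2), $\mathrm{Hom}(\Lambda,Y)=\mathrm{Hom}_G(\Lambda,M)$. The connecting map sends $\alpha$ to the classes of the $\alpha r_j$, up to sign. So (6.2) gives
$$\mathrm{Hom}(C,Y)=\{\alpha\in\mathrm{Hom}_G(\Lambda,M):\alpha r_j\in\Phi(M)\text{ for all }j\}.$$
The condition says that $\alpha(\lambda\mu)=\lambda*\alpha(\mu)$ for all $\lambda,\mu$. Evaluating at $1$, we obtain, compatibly with reduction,
$$\mathrm{Hom}(C,Y)=\{m\in M:(\lambda\mu)*m=\lambda*(\mu*m)\text{ for all }\lambda,\mu\}.$$
In particular $\mathrm{Hom}(C,\bar Y)=V$. By Nakayama's lemma, $M$ is associative if and only if $\mathrm{Hom}(C,Y)\to\mathrm{Hom}(C,\bar Y)$ is onto.

Since $C[1/p]\cong KG$, there is a morphism $f:C\to WG$ in $D^b(WG_1)$ that becomes an isomorphism after inverting $p$. Let $U_2$ be the cone of $pf$. It has finite cohomology, concentrated in degrees $-1,0$. By (5.2), $\mathrm{Hom}(WG,Y[1])=0$. So there is an exact sequence
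$$\mathrm{Hom}(WG,Y)\to\mathrm{Hom}(C,Y)\to\mathrm{Hom}(U_2,Y[1])\to0,$$
whose first map is zero when $B=k$. Therefore
$$M\text{ is associative}\iff\mathrm{Hom}(U_2,Y[1])\to\mathrm{Hom}(U_2,\bar Y[1])\text{ is onto}.\tag{6.3}$$

### Step 3: imposing associativity

Apply Proposition 4.2 to $(G_1,U_2)$. Consider the triple over $k$ consisting of $\bar Y$, the complex $\tau^{\le1}\mathrm{RHom}(U_2,\bar Y)$, and the canonical map. It satisfies all the hypotheses of Proposition 5.1. So its weak deformation functor is that of a brick $\bar Y^\sharp$.

Let $Y$ lift $\bar Y$, and let $I$ be the minimal model of $\mathrm{RHom}(U_2,Y)$, which lies in degrees $\ge0$. To extend $Y$ to a lift of the triple is to give a chain map $F\to I$ that is bijective in degrees $0$ and $1$. Such a map exists exactly when $I^1\to I^2$ is zero, and the extension is then unique up to isomorphism. By (6.3), this happens exactly when $M$ is associative.

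Thus $\mathsf D(\bar Y^\sharp)$ is the subfunctor of $\mathsf P$ consisting of associative premodules. This is the deformation functor of the $\Lambda$-module $V$. Proposition 3.1 completes the proof. ∎

## 7. The conditions are sufficient

Let $R$ satisfy (Alg) and (Ab), and put $\mathcal E=R[1/p]$. We construct the input for Theorem C.

### 7.1. An algebra with deformation ring $R$

By adding variables for monomials, we may assume that all the $f_j$ have degree $\le2$. Choose a power $q>1$ of $p$ that kills the $p$-power torsion $R_{\rm tor}$, and put $J=qR$.

The ring $R/R_{\rm tor}$ is $p$-adically complete and torsion-free of finite rank, so it is finite free over $W$. By Nakayama's lemma it is a quotient of $W[x]$. Hence $J$ is a finite free $W$-module, spanned by the elements $qx^a$ with $x^a$ a monomial. Define submodules of $R$ by
$$R_0=W\cdot1+J,\qquad R_1=R_0+\sum Wx_i,\qquad R_2=R_1+\sum Wx_ix_j.$$
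If $\mathcal E\ne0$, then $1$ is part of a basis of $R/R_{\rm tor}$. So a torsion element of $R_0$ lies in $J$ and is zero. In that case $R_0$ is an order in $\mathcal E$.

Put
$$\Lambda=\begin{pmatrix}R_0&J&J\\R_1&R_0&J\\R_2&R_1&R_0\end{pmatrix}\subset M_3(R),\qquad V=k^3.$$
This is a module-finite $W$-algebra with $\Lambda[1/p]=M_3(\mathcal E)$. It contains the matrix units $e_{ij}$ for $i\ge j$, so $\mathrm{End}_\Lambda(V)=k$.

**Lemma 7.1.** *The ring $R$ represents the deformation functor of $V$.*

*Proof.* A lift $M$ over $B$ has a basis $m_1$, $m_2=e_{21}m_1$, $m_3=e_{31}m_1$ with $m_1\in e_{11}M$. This basis is unique up to a common unit. In it, the action is given by $W$-linear maps $\theta_{ij}:\Lambda_{ij}\to B$ with
$$\theta_{ij}(a)\theta_{jl}(b)=\theta_{il}(ab),\qquad\theta_{ij}(1)=1\quad(i\ge j).$$
Multiplying by $e_{3i}$ and $e_{j1}$ shows that each $\theta_{ij}$ is a restriction of $\theta=\theta_{31}$. Thus $\theta(ab)=\theta(a)\theta(b)$ for $a,b\in R_1$.

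The elements $b_i=\theta(x_i)\in\mathfrak m_B$ therefore satisfy the equations $f_j$, and they define a morphism $R\to B$. By induction on degree, $\theta(qx^a)=qb^a$. So this morphism extends $\theta$. Conversely, a morphism $R\to B$ makes $B^3$ a lift of $V$, and the two constructions are mutually inverse. ∎

If $\mathcal E=0$, then $\Lambda$ is finite, and Theorem C applies with $G=1$. From now on assume $\mathcal E\ne0$.

### 7.2. Finite groups over $R_0$

The next lemma uses Schur's basic spin representations.

**Lemma 7.2.** *For every power $c>1$ of $p$, some finite group $H$ has representations $\rho_\pm:H\to\mathrm{GL}_d(W)$ that are congruent modulo $c$, and are absolutely irreducible and non-isomorphic over $K$.*

*Proof.* Put $n=2c^2$ and $\varepsilon=(-1)^{(n-2)/2}$. Give the root lattice $A_{n-1}\subset\mathbb Z^n$ the quadratic form $\varepsilon\,(x\cdot x)/2$. In its Clifford algebra the roots generate a finite group $H$, a double cover of $S_n$, and $H$ spans the algebra.

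Over $W$ the lattice splits as $L'\perp Wv$, where $L'=W\otimes A_{n-2}$ and $v=(1,\dots,1,1-n)$. In the Clifford algebra, $v^2=\varepsilon n(n-1)/2$. The lattice $L'$ has even rank and unit determinant $n-1$. So its Clifford algebra is Azumaya, and hence isomorphic to $M_d(W)$, as $\mathrm{Br}(W)=0$.

The even part of this algebra contains an element $\delta$ that anticommutes with $L'$ and satisfies $\delta^2=\varepsilon(n-1)$. To obtain it, split $L'$ into orthogonal planes with bases $e,e'$, multiply the elements $ee'-e'e$, and rescale by a unit.

Then $z=\delta v/(n-1)$ is central and $z^2=c^2$. So the whole Clifford algebra is $M_d\big(W[z]/(z^2-c^2)\big)$. Specialize $z$ to $\pm c$. ∎

**Lemma 7.3.** *For some $n$, there is a finite subgroup of $\mathrm{GL}_n(R_0)$ that spans $M_n(\mathcal E)$ over $K$.*

*Proof.* By (Ab) and the local Kronecker–Weber theorem, some $L=K(\zeta_m)$ splits $\mathcal E$. Let $O$ be its valuation ring and $\Delta=\mathrm{Gal}(L/K)$. Let $(u_x)_{x\in\Sigma}$ be the primitive idempotents of $\mathcal E\otimes_KL$; they are permuted by $\Delta$. Choose $c$ with $cu_x\in R_0\otimes_WO$ for all $x$, and take $H$ and $\rho_\pm$ from Lemma 7.2.

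Let $N=(W^d)^{\otimes\Sigma}$. Let $\sigma_0$ be the representation of $H^\Sigma$ on $N$ that uses $\rho_+$ in every factor. Let $\sigma_x$ use $\rho_-$ in factor $x$ and $\rho_+$ elsewhere. The $\sigma_x$ are absolutely irreducible, pairwise non-isomorphic, and congruent to $\sigma_0$ modulo $c$.

Let $(H^\Sigma\times\mu_m)\rtimes\Delta$ act $\mathcal E$-linearly on $\mathcal E\otimes_KL\otimes_WN$ as follows.

- An element $h\in H^\Sigma$ acts by $\sum_xu_x\otimes\sigma_x(h)$.
- The group $\mu_m$ acts by multiplication on $L$.
- The group $\Delta$ acts on $L$ and permutes the factors of $N$.

This action preserves the free $R_0$-module $R_0\otimes O\otimes N$, because
$$\sum_xu_x\otimes\sigma_x(h)=1\otimes\sigma_0(h)+\sum_xcu_x\otimes\frac{\sigma_x(h)-\sigma_0(h)}{c}.$$

By Wedderburn's theorem, $H^\Sigma$ spans $\bigoplus_xKu_x\otimes\mathrm{End}\,N$. Together with $\mu_m$ it generates $\mathcal E\otimes L\otimes\mathrm{End}\,N$. Finally, $L$ and $\Delta$ generate $\mathrm{End}_KL$. So the image of the whole group spans the full matrix algebra over $\mathcal E$. ∎

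### 7.3. End of the proof of Theorem A

For a triple $\mathbf n=(n_1,n_2,n_3)$ of positive integers, let $\Lambda(\mathbf n)$ be the ring of block matrices whose $(i,j)$ block has size $n_i\times n_j$ and entries in $\Lambda_{ij}$. It is Morita equivalent to $\Lambda$. Morita equivalence preserves deformation functors; the proof of [BV, Proposition 2.5] applies verbatim over $W$. By Lemma 7.1 and Theorem C, it remains to map a 2-acyclic group to the units of some $\Lambda(\mathbf n)$ so that its image spans $\Lambda(\mathbf n)[1/p]$ over $K$.

The symmetric group $S_{4q}$ acts on the lattice $A$ of sum-zero vectors in $W^{4q}$, absolutely irreducibly over $K$. It fixes the primitive vector $v=(1,\dots,1,1-4q)$ modulo $qA$. Hence $S_{4q}\times S_{4q}$ preserves, modulo $q$, the flag
$$W(v\otimes v)\subset v\otimes A\subset A\otimes A.$$
Take the outer tensor product of $A\otimes A$ with the representation of Lemma 7.3. We obtain a finite group $\Gamma$ of matrices over $R_0$ that are block lower triangular modulo $qR_0\subset J$. So $\Gamma\subset\Lambda(\mathbf n)^\times$ for some $\mathbf n$, and $\Gamma$ spans $\mathcal M=\Lambda(\mathbf n)[1/p]$.

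Embed the wreath product $\Gamma\wr\mathrm{Alt}_5$ in $M_5(\Lambda(\mathbf n))\cong\Lambda(5\mathbf n)$ by monomial matrices. Let $G_0$ be the normal closure of $\mathrm{Alt}_5$. It is perfect, being generated by perfect subgroups. For $g,h\in\Gamma$, it contains the commutators
$$a=\mathrm{diag}(g,g^{-1},1,1,1),\qquad b=\mathrm{diag}(h,1,h^{-1},1,1).$$
So its span contains $(a-1)(b-1)=\mathrm{diag}\big((g-1)(h-1),0,0,0,0\big)$.

The elements $g-1$ span an ideal of $\mathcal M$ of codimension at most one. This ideal is all of $\mathcal M$, since $\mathcal M$ is a matrix algebra of size greater than one over $\mathcal E$. Thus the span of $G_0$ contains $\mathrm{diag}(\mathcal M,0,0,0,0)$, and by transitivity of $\mathrm{Alt}_5$ it equals $M_5(\mathcal M)$.

The universal central extension $G$ of $G_0$ is finite and has $H_1(G,\mathbb Z)=H_2(G,\mathbb Z)=0$. So it is 2-acyclic, and Theorem C applies. This proves (3)⇒(2). ∎

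## 8. Proof of Corollary B

(1) Condition (Ab) passes to quotients, so it is necessary. Conversely, let $R=W[[x]]/\mathfrak a$ satisfy (Ab), and let $\mathfrak b$ be the kernel of $W[[x]]\to R/R_{\rm tor}$. This quotient is finite over $W$, so $\mathfrak b$ is generated by polynomials, by Weierstrass division. Choose a power $q$ of $p$ with $q\mathfrak b\subset\mathfrak a$. Then $W[[x]]/q\mathfrak b$ satisfies (Alg) and (Ab), and it surjects onto $R$.

(2) The class $\mathfrak U$ is countable up to isomorphism. We use Whitney's cross-ratio construction. For $0\ne f\in t^2k[[t]]$, the ring
$$k[[t,x,y]]/\big(xy(x+y)(x+ty)(x+fy)\big)$$
lies in $\mathfrak Q$ by (1). The sum of its five minimal primes is $\mathfrak p=(x,y)$. Their images in $\mathfrak p/\mathfrak p^2\cong k[[t]]^2$ are five lines, whose cross-ratios recover $t$ and $f$. So the ring, with an ordering of its minimal primes, determines the power series $f$. Hence $\mathfrak Q$ is uncountable.

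(3) These rings satisfy (Alg), and inverting $p$ gives $K\times K$ and $K$ respectively.

(4) The ring satisfies (Alg). It satisfies (Ab) exactly when $\mathbb Q_p(\sqrt[r]p)$ is abelian over $\mathbb Q_p$. In the listed cases this holds by Kummer theory.

Conversely, suppose that it holds. For each $s\mid r$, the totally ramified degree-$s$ extension $\mathbb Q_p(\sqrt[s]p)$ is then Galois, so it contains $\mu_s$. If $p\nmid s$, this forces $s\mid p-1$. For odd $p$, the case $s=p$ is impossible because $p-1\nmid p$. For $p=2$, the case $s=4$ is impossible because $X^4-2$ remains irreducible over $\mathbb Q_2(i)$. ∎

## References

[Bl] F. M. Bleher, *Large universal deformation rings*, arXiv:1204.3201.

[BC] F. M. Bleher and T. Chinburg, *Universal deformation rings and cyclic blocks*, Math. Ann. 318 (2000), 805–836.

[BCdS] F. M. Bleher, T. Chinburg and B. de Smit, *Inverse problems for deformation rings*, Trans. Amer. Math. Soc. 365 (2013), 6149–6165.

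[BV] F. M. Bleher and J. A. Vélez-Marulanda, *Universal deformation rings of modules over Frobenius algebras*, J. Algebra 367 (2012), 176–202; arXiv:0911.1100.

[D1] K. Dorobisz, *The inverse problem for universal deformation rings and the special linear group*, Trans. Amer. Math. Soc. 368 (2016), 8597–8613.

[D2] K. Dorobisz, *A necessary condition for characteristic zero universal deformation rings of finite group representations*, arXiv:1407.3922. See also Chapter 6 of his thesis, Leiden, 2015, especially Theorem 6.30 and Question 6.39.

[EM] T. Eardley and J. Manoharmayum, *The inverse deformation problem*, arXiv:1307.8356.

[KL] A. Kuznetsov and V. Lunts, *Categorical resolutions of irrational singularities*, Int. Math. Res. Not. (2015), 4536–4625.

[L] M. Lara, *On the inverse problem for deformations of finite group representations*, arXiv:1910.12160.

[M] B. Mazur, *An introduction to the deformation theory of Galois representations*, in Modular Forms and Fermat's Last Theorem, Springer, 1997.

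[NRS] A. Neeman, A. Ranicki and A. Schofield, *Representations of algebras as universal localizations*, Math. Proc. Cambridge Philos. Soc. 136 (2004), 105–117.

[R] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989), 303–317.
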